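\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\fB{\mathfrak B}
\def\fS{\mathfrak S}

\title[The Smale invariant as a difference of two degrees]
{The Smale invariant of a holomorphic germ as a difference of two degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'emethi and Pint\'er proved that the immersion $S^3\looparrowright S^5$
associated with a holomorphic germ $\Phi:(\C^2,0)\to(\C^3,0)$ has Smale
invariant $-C(\Phi)$, where $C(\Phi)$ counts the cross caps of a generic
perturbation. We give a short proof of their theorem, including the sign and
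Mond's algebraic formula for $C(\Phi)$. Each of the numbers involved is the
difference of the degrees of two maps $S^3\to S^3$, given by the Hamiltonian
vector field of one component of $\Phi$ and by its image under $d\Phi$. For the
Smale invariant this is read off from one product of matrices, and for the cross
caps from one short exact sequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By Smale's theorem \cite{smale}, an immersion $f:S^3\looparrowright S^5$ is
classified up to regular homotopy by an element $\Omega(f)$ of the infinite
cyclic group $\pi_3(SO(5))$. As in \cite{NP}, we take left multiplication by unit
quaternions as the generator. Then $\Omega(f)$ is an integer, the
\emph{sign-refined Smale invariant}.

Let $\Phi=(\Phi_1,\Phi_2,\Phi_3):(\C^2,0)\to(\C^3,0)$ be a holomorphic germ whose
differential has rank $2$ away from the origin. Over a small sphere of the
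target, $\Phi$ restricts to an immersion $f:S^3\looparrowright S^5$. Write
${\rm Imm}_{hol}(S^3,S^5)$ for the set of regular homotopy classes obtained in
this way.

\subsection{The theorem}
The following result of N\'emethi and Pint\'er \cite[Theorem 1.2.2]{NP} answers a
question of Mumford \cite{mumford}. Its last equality is due to Mond \cite{mond}.

\begin{thm}\label{th:main}
(a) The sign-refined Smale invariant maps ${\rm Imm}_{hol}(S^3,S^5)$ bijectively
onto $\Z_{\leq 0}$.

(b) Let $f$ be the immersion associated with $\Phi$, let $C(\Phi)$ be the number
of cross caps of a generic perturbation of $\Phi$, and let
$J\subset\cO_{\C^2,0}$ be the ideal of the $2\times2$ minors of $d\Phi$. Then
\[
-\Omega(f)=C(\Phi)=\dim_\C\cO_{\C^2,0}/J .
\]
\end{thm}

\subsection{The two degrees}
Let $(s,t)$ be the coordinates of $\C^2$. The Hamiltonian vector field $v$ of
$\Phi_3$ is tangent to the level curves of $\Phi_3$, so $d\Phi$ sends it into
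$\C^2\times0$. This defines two holomorphic maps $v$ and $w$ with values in
$\C^2$:
\begin{equation}\label{eq:vw}
v=(\partial_t\Phi_3,\,-\partial_s\Phi_3),\qquad d\Phi(v)=(w,0).
\end{equation}
After a rotation of $\C^3$, neither of them vanishes on the source sphere of $f$,
and so both have a degree. We show that each of the three numbers in
Theorem~\ref{th:main}(b) equals
\[
\deg w-\deg v .
\]
Section~\ref{s:top} treats $-\Omega(f)$, and section~\ref{s:alg} treats the other
two at once. Apart from the facts which give the statement its meaning, we use
only Hartogs' extension theorem and the argument principle in $\C^2$
(Theorem~\ref{th:arg}).

\subsection{Earlier work}
The proof in \cite{NP}, also presented in \cite{pinter}, introduces a complex
Smale invariant in the group $\pi_3(V_2(\C^3))$ of the complex Stiefel manifold.
It compares this group with $\pi_3(U)$ and $\pi_3(SO)$, and it identifies the
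invariant with a linking number with the variety of matrices of rank $<2$. The
identification is normalized by a homotopy and a transversality computation for
the cross cap. Mond's formula is quoted there; its usual proof rests on the
Cohen--Macaulay property of determinantal rings. The present proof needs none of
these steps, and Mond's formula is among its conclusions.

More recently, Tanabe \cite{tanabe} has partially recovered and generalized the
formulae of \cite{NP} within a theory of relative Thom polynomials. Pint\'er and
S\'andor \cite{PS} have given a direct proof of a different formula of \cite{NP},
the one for the linking invariant of $f$.

Several of our ideas come from the literature. Completing $d\Phi$ to a square
matrix by a transverse vector, and changing frames over contractible sets, are
both taken from \cite{NP}; Lemma~\ref{lem:frame} is a shorter, pointwise version
of the comparison made in \cite[section 6]{NP}. For germs with $\Phi_3=t$, where
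$v$ is constant, a formula with a single degree is observed in
\cite[section 4]{NP}. The exact sequence of section~\ref{s:alg} is an instance of
linkage of ideals \cite{PSz}, and the relations among minors behind it are a case
of the Hilbert--Burch theorem; we prove both directly. Linkage is used to express
colengths through multiplicities in \cite{CLU}. What we add is the observation
that this link has a topological counterpart, the identity (\ref{eq:key}), which
computes the Smale invariant in any corank.

\section{Definitions and classical facts}

\subsection{The associated immersion}\label{ss:link}
A small representative of $\Phi$ vanishes only at $0$, since a curve in
$\Phi^{-1}(0)$ would consist of singular points. We recall the standard
construction of the link \cite[(2.2), (2.5)]{looijenga}. For small $\epsilon>0$
the number $\epsilon^2$ is a regular value of $|\Phi|^2$, and
$\fB=\{|\Phi|\leq\epsilon\}$ is a smooth closed ball, whose boundary $\fS$ is
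isotopic in $\C^2\setminus0$ to a round sphere about $0$. Replacing $\Phi$ by
$\Phi/\epsilon$, we assume that $\epsilon=1$.

Let $h:B^4\to\fB$ be an orientation preserving diffeomorphism from the unit ball.
The \emph{immersion associated with $\Phi$} is
\[
f=\Phi\circ h|_{S^3}:S^3\looparrowright S^5 .
\]
In \cite{NP} the sphere $\fS$ is identified with $S^3$ by the above isotopy. By
isotopy extension this is one choice of $h$; our proof applies to every choice.

\subsection{Cross caps and minors}\label{ss:cc}
For a holomorphic map $\Psi$ from an open subset of $\C^2$ to $\C^3$, put
\[
m=(m_1,m_2,m_3)=\partial_s\Psi\times\partial_t\Psi .
\]
The $m_i$ are the $2\times2$ minors of $d\Psi$, up to sign. Let
$J_p(\Psi)\subset\cO_p$ be the ideal they generate in the local ring of a point
$p$. By the chain rule it does not depend on the coordinates of the source or the
target. It is the unit ideal if $\Psi$ is immersive at $p$.

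The point $p$ is a \emph{cross cap} if $\Psi=(s^2,st,t)$ in suitable coordinates
centred at $p$ and $\Psi(p)$. In these coordinates $m=(t,-2s,2s^2)$, hence
$\dim\cO_p/J_p(\Psi)=1$.

A \emph{generic perturbation} of $\Phi$ is a member $\Phi_\lambda$, with $\lambda$
small, of a holomorphic deformation of $\Phi$ defined near $\fB$, such that all
singular points of $\Phi_\lambda$ in $\fB$ are cross caps. Such perturbations
exist, see \cite{mond,MN}. We do not assume that they all have the same number of
cross caps; this will follow from the proof.

\subsection{Degrees}
For a continuous map $a:\fS\to\C^2\setminus0$, let $\deg a$ be the degree of
$(a/|a|)\circ h:S^3\to S^3$.

\begin{thm}[Argument principle]\label{th:arg}
If $a=(a_1,a_2)$ is holomorphic near $\fB$ and has no zero on $\fS$, then it has
finitely many zeros in $\fB$, and
\[
\deg a=\sum_{p\in\fB}\dim_\C\cO_p/(a_1,a_2).
\]
\end{thm}

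Indeed, the zeros form a compact analytic set, which must be finite. The degree
is the sum of their indices, and the index of an isolated zero is its algebraic
multiplicity \cite[Chapter 5]{AGV}.

\subsection{The Smale invariant}\label{ss:smale}
A continuous map $G:S^3\to GL^+(n,\R)$ has a class $[G]$ in the stable group
$\pi_3(SO)$. For pointwise products, block sums, and maps $g:S^3\to S^3$ one has
\[
[GH]=[G]+[H],\qquad [G\oplus1]=[G],\qquad [G\circ g]=\deg g\cdot[G],
\]
and $[G]=0$ if $G$ factors through a contractible space. Complex matrices are
regarded as real ones through $\C^n=\R^{2n}$. For a map $G$ defined on $\fS$ we
write $[G]$ for $[G\circ h]$.

Identify $(a_1,a_2)\in\C^2=\R^4$ with the quaternion $a_1+a_2j$, and define
$L:S^3\to SO(4)$ by $L_q(y)=qy$. The group $\pi_3(SO(5))=\pi_3(SO)$ is infinite
cyclic with generator $[L]$, see \cite[\S\S22--23]{steenrod}. We identify it with
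$\Z$ by setting $[L]=1$. These are the conventions of \cite{NP}.

Let $S^3=S^5\cap(\C^2\times0)$, and let $f:S^3\looparrowright S^5$ be an
immersion. Choose a point $P\in S^5$ outside $S^3\cup f(S^3)$ and a chart
$S^5\setminus P\cong\R^5$. Extend $f$ to an orientation preserving immersion
$F:U\to S^5\setminus P$ of a neighbourhood $U\subset S^5\setminus P$ of $S^3$.
Let $DF:S^3\to GL^+(5,\R)$ be its Jacobian matrix in the chart, at the points of
$S^3$. By definition,
\[
\Omega(f)=[DF].
\]
This integer is independent of the choices, and it gives a bijection from the set
of regular homotopy classes to $\Z$ \cite{smale,HM}.

\section{Signs and frames}

\subsection{The sign}
For $a=(a_1,a_2)\in\C^2\setminus0$ put
\[
u(a)=\begin{pmatrix}a_1&-\bar a_2\\ a_2&\bar a_1\end{pmatrix}\in GL(2,\C).
\]

\begin{lem}\label{lem:sign}
$[u(a)]=-\deg a$ for every continuous map $a:\fS\to\C^2\setminus0$.
\end{lem}

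\begin{proof}
Since $u(a)$ is homotopic to $u(a/|a|)$, it is enough to show that
$[u|_{S^3}]=-1$. For $q\in S^3$, the matrix $u(q)$ represents
$y\mapsto yq=\overline{q^{-1}\bar y}$. Thus $u(q)\oplus1=K(L_q^{-1}\oplus1)K$,
where $K\in SO(5)$ is the constant matrix of $(y,r)\mapsto(\bar y,-r)$. Hence
$[u|_{S^3}]=-[L]$.
\end{proof}

\subsection{Computing $\Omega$ in $\R^6$}
The next lemma replaces the chart of $S^5$ by the linear coordinates of $\R^6$.

\begin{lem}\label{lem:frame}
Let $f:S^3\looparrowright S^5$ be an immersion. Let $G:S^3\to GL^+(6,\R)$ be a
smooth map such that, for every $x\in S^3$,
\[
G(x)|_{T_xS^3}=df_x\qquad\text{and}\qquad\langle G(x)x,f(x)\rangle>0 .
\]
Then $\Omega(f)=[G]$.
\end{lem}

\begin{proof}
Write $\R^6=T_xS^3\oplus\R e_5\oplus\R e_6\oplus\R x$; the first three summands
form $T_xS^5$. We deform $G(x)$, keeping it fixed on $T_xS^3$. First slide the
vectors $G(x)e_5$ and $G(x)e_6$ parallel to $G(x)x$ until they lie in the
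hyperplane $f(x)^\perp=T_{f(x)}S^5$. This does not change the determinant. Then
move $G(x)x$ to $f(x)$ along the segment joining them, which misses that
hyperplane. So we may assume that $G(x)x=f(x)$ and that $G(x)$ maps $T_xS^5$ onto
$T_{f(x)}S^5$. The latter map preserves orientation, since $\det G>0$. It is the
differential at $x$ of the following extension of $f$:
\[
F\Big(\frac{x+r}{|x+r|}\Big)=\frac{f(x)+G(x)r}{|f(x)+G(x)r|},
\qquad r\in\R e_5\oplus\R e_6\ \text{ small}.
\]
Thus $\Omega(f)=[DF]$.

For $y\in S^5\setminus P$, let $E(y)$ be the matrix whose columns are the five
coordinate vectors of the chart at $y$, followed by $\pm y$, with the sign chosen
so that $\det E>0$. Then
\[
G(x)\,E(x)=E(f(x))\,\big(DF(x)\oplus1\big).
\]
Since $E$ is defined on a contractible space, $[G]=[DF]$.
\end{proof}

\section{The identity $\Omega(f)=\deg v-\deg w$}\label{s:top}

\subsection{}
Let $v$ and $w=(w_1,w_2)$ be as in (\ref{eq:vw}). Note that $v\neq0$ wherever
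$w\neq0$.

\begin{prop}\label{pr:top}
If $w$ has no zero on $\fS$, then $\Omega(f)=\deg v-\deg w$.
\end{prop}

\begin{proof}
On $\fS$, let $M$ be the complex $3\times3$ matrix with columns $\partial_s\Phi$,
$\partial_t\Phi$ and $(-\bar w_2,\bar w_1,0)$. The columns of $u(v)$ are $v$ and
$(\overline{\partial_s\Phi_3},\overline{\partial_t\Phi_3})$. Therefore
\begin{equation}\label{eq:key}
M\cdot\big(u(v)\oplus1\big)=
\begin{pmatrix}
w_1&*&-\bar w_2\\
w_2&*&\bar w_1\\
0&|v|^2&0
\end{pmatrix}.
\end{equation}
The determinant on the right is $-|v|^2|w|^2\neq0$, whatever the starred entries
are. So $M$ is invertible, and within $GL(3,\C)$ we can deform the stars to $0$
and the entry $|v|^2$ to $1$. Exchanging the last two columns, which is
multiplication by a constant element of $GL(3,\C)$, then gives $u(w)\oplus1$.
Hence $[M]+[u(v)]=[u(w)]$, and by Lemma~\ref{lem:sign}
\[
[M]=\deg v-\deg w .
\]

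Now put $G(x)=M(h(x))\cdot(dh_x\oplus{\rm id}_\C)$ for $x\in S^3$. On
$\C^2\times0$ this is the differential of $\Phi\circ h$. So it restricts to
$df_x$ on $T_xS^3$, and $2\langle G(x)x,f(x)\rangle$ is the outward derivative of
$|\Phi\circ h|^2$, which is positive by \ref{ss:link}. Lemma~\ref{lem:frame} gives
$\Omega(f)=[G]$. Finally $[G]=[M]$, because $dh:B^4\to GL^+(4,\R)$ is defined on
the whole ball.
\end{proof}

\section{Counting the singular points}\label{s:alg}

\subsection{}
Let $\Psi$ be any holomorphic map from a neighbourhood of $\fB$ to $\C^3$. Define
$v$ and $w$ by (\ref{eq:vw}), with $\Psi$ in place of $\Phi$. In the notation of
\ref{ss:cc}, expanding $d\Psi(v)$ gives
\begin{equation}\label{eq:wm}
w=(-m_2,m_1).
\end{equation}

\begin{prop}\label{pr:alg}
If $w$ has no zero on $\fS$, then
\[
\sum_{p\in\fB}\dim_\C\cO_p/J_p(\Psi)=\deg w-\deg v .
\]
\end{prop}

\begin{proof}
By Theorem~\ref{th:arg}, applied to $v$ and to $w$, it is enough to have an exact
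sequence
\[
0\to\cO_p/(\partial_s\Psi_3,\partial_t\Psi_3)\xrightarrow{\ \cdot\,m_3\ }
\cO_p/(m_1,m_2)\to\cO_p/(m_1,m_2,m_3)\to0
\]
for every $p\in\fB$. That is, we have to show for $g\in\cO_p$ that
\[
g\,m_3\in(m_1,m_2)\iff g\in(\partial_s\Psi_3,\partial_t\Psi_3).
\]
The left side says that $g$ is the third component of some $\xi\in\cO_p^3$ with
$\sum m_i\xi_i=0$. The right side says that $g$ is the third component of some
$\xi=\alpha\,\partial_s\Psi+\beta\,\partial_t\Psi$ with $\alpha,\beta\in\cO_p$.

These two conditions on $\xi$ are equivalent. The second implies the first, since
$m$ is the cross product of $\partial_s\Psi$ and $\partial_t\Psi$. Conversely,
the zeros of $w$ in $\fB$ are isolated, so $m\neq0$ on a punctured neighbourhood
of $p$. There $\partial_s\Psi$ and $\partial_t\Psi$ form a basis of the plane
$\sum m_i\xi_i=0$. Hence a germ $\xi$ satisfying the first condition equals
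$\alpha\,\partial_s\Psi+\beta\,\partial_t\Psi$ off $p$, with unique coefficients
$\alpha$ and $\beta$. They are holomorphic by Cramer's rule, and they extend
across $p$ by Hartogs' theorem.
\end{proof}

\section{The proof of Theorem~\ref{th:main}}

\subsection{Part (b)}
The minors of $d\Phi$ define a smooth map $[m_1:m_2:m_3]:\fS\to\C P^2$. It misses
a point, because $\dim\fS=3<4$. Replacing $\Phi$ by $A\Phi$, with $A\in SU(3)$,
replaces $m$ by $\bar Am$. It does not change $\fB$, the ideal $J$, or the cross
caps of the correspondingly rotated perturbations. It does not change $\Omega(f)$
either, since $SU(3)$ is connected. So we may assume that the missed point is
$[0:0:1]$. By (\ref{eq:wm}), this means that $w$ has no zero on $\fS$.

Since $\Phi$ is immersive on $\fB\setminus0$, Propositions~\ref{pr:top}
and~\ref{pr:alg} give
\[
-\Omega(f)=\deg w-\deg v=\dim_\C\cO_{\C^2,0}/J .
\]
Now let $\Phi_\lambda$ be a generic perturbation. On $\fS$ its maps $v_\lambda$
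and $w_\lambda$ are uniformly close to $v$ and $w$, so they have no zeros there
and have the same degrees as $v$ and $w$. In Proposition~\ref{pr:alg} for
$\Psi=\Phi_\lambda$, each cross cap contributes $1$ to the sum and every other
point contributes $0$. Thus $\Phi_\lambda$ has $\deg w-\deg v$ cross caps. \qed

\subsection{Part (a)}
By (b), $\Omega(f)\leq0$ for every $\Phi$. For $k\geq0$ the germ $(s,t^2,s^kt)$
has $J=(t,s^k)$. So it is immersive off the origin, and $\Omega(f)=-k$. Since
$\Omega$ determines the regular homotopy class, (a) follows. \qed

\section{Examples}

\subsection{}
As a check, we recover the values found in \cite[section 7]{NP} for the quotient
maps of the simple singularities.

\begin{ex}[Type $A_{k-1}$]
For $\Phi=(s^k,t^k,st)$ one has $v=(s,-t)$ and $w=(ks^k,-kt^k)$. Hence
$\Omega(f)=1-k^2$.
\end{ex}

\begin{ex}[Types $D$ and $E$]
Here the $\Phi_i$ are homogeneous of degrees $d_i$, and the image of $\Phi$ is
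the surface $g(x,y,z)=0$ listed below. Off the origin, $m$ and $(dg)\circ\Phi$
are nonzero and proportional. In each case the equations
$g=\partial_xg=\partial_yg=0$ have only the zero solution, so $w$ vanishes only
at $0$. Proposition~\ref{pr:top} and B\'ezout's theorem give
\[
\Omega(f)=(d_3-1)^2-(d_1+d_3-2)(d_2+d_3-2).
\]
The resulting values are as follows.
\[
\begin{array}{c|c|c|c}
 & g & (d_1,d_2,d_3) & -\Omega(f)\\ \hline
D_{n+2} & x^2+y^{n+1}+yz^2 & (2n+2,4,2n) & 4n^2+12n-1\\
E_6 & x^2+y^3+z^4 & (12,8,6) & 167\\
E_7 & x^2+y^3+yz^3 & (18,12,8) & 383\\
E_8 & x^2+y^3+z^5 & (30,20,12) & 1079
\end{array}
\]
\end{ex}

\end{document}
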